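\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\sm}[1]{\langle #1\rangle}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gd}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[The multi-time distribution of the log-gamma polymer]
{Inverse Baxter operators and the multi-time distribution of the log-gamma polymer}
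\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the joint density of the free energies of the log-gamma polymer, at an arbitrary finite set of lattice points, as one absolutely convergent contour integral of a product of gamma functions. The points may be space-like or time-like, in any combination. This extends the formula of Nguyen and Zygouras for two space-like points. The proof rests on a factorisation of the Baxter operator, which turns the partition function of any given column into a coordinate of a Whittaker function, and on a two-sided version of Stade's identity. We also obtain the multi-time density of the O'Connell--Yor polymer.
\end{abstract}

\maketitle

\section{Introduction}

Exact formulae for models in the Kardar--Parisi--Zhang class have come in three stages: one point, several points at equal time, and several points at different times. At zero temperature all three have been reached. For last passage percolation and TASEP, the equal-time law was computed in \cite{J03}, and multi-time laws were found by Johansson \cite{J17}, Baik and Liu \cite{BL19}, Johansson and Rahman \cite{JR21} and Liu \cite{L22}. These works depend on determinantal formulae. In this article we carry out the third stage for a model at positive temperature.

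The model is the log-gamma polymer of Sepp\"al\"ainen \cite{S12}. Take real parameters $\ga_i,\gb_j$ with $\ga_i+\gb_j>0$, and independent weights $w_{ij}$ such that $1/w_{ij}$ has the gamma distribution with shape $\ga_i+\gb_j$ and rate one. The partition function is
\[
Z_{m,n}:=\sum_{\pi:(1,1)\to(m,n)}\ \prod_{(i,j)\in\pi}w_{ij},
\]
where the sum is over paths with steps $(1,0)$ and $(0,1)$. The Laplace transform of $Z_{m,n}$ was written as a contour integral in \cite{COSZ14,OSZ14} and as a Fredholm determinant in \cite{BCR13}. Nguyen and Zygouras \cite[Theorem 2.12]{NZ} obtained a contour integral for the joint Laplace transform of $Z_{m_1,n_1}$ and $Z_{m_2,n_2}$ when the two points are \emph{space-like}, that is, $m_1<m_2$ and $n_1>n_2$. They also indicated a recursion for $k$ space-like points. Their restriction comes from the geometric RSK correspondence, whose output displays the partition functions on the boundary of a Young diagram but not those in its interior.

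The convergence to the Airy process conjectured in \cite{NZ} has since been obtained through Gibbsian line ensembles \cite{BCD,AH}, and Zhang \cite{Zh} proved convergence to the directed landscape. These arguments identify scaling limits and do not give the law at finite size. In the physics literature, two-time statistics of the continuum polymer have been studied by replica methods \cite{D13,DL17}. We know of no earlier contour integral formula for the law of the log-gamma or O'Connell--Yor polymer at time-like points.

Our main result, Theorem \ref{thm:main}, is such a formula. It holds for any number of points, in any relative position, and for all values of the parameters. For $k$ points in the first $N$ columns it has at most $k(2N-1)$ integration variables, however many rows are involved. There are three ingredients.
\begin{itemize}
\item[1.] A factorisation of the Baxter operator (Section \ref{sec:rows}). It shows that observing $Z_{m,n}$, in a system with $N$ columns, amounts to observing the $(N+1-n)$-th argument of a Whittaker function, after conjugating by $N-n$ Baxter operators. A time-like step requires the inverses of these operators.
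\item[2.] A two-sided version of Stade's identity (Section \ref{sec:whitt}), which gives access to an interior argument of a Whittaker function.
\item[3.] A choice of contours (Section \ref{sec:multi}). The inverse Baxter operators can make the integrand grow exponentially on vertical lines. We restore convergence by bending all contours to the left, at a logarithmically small slope.
\end{itemize}

Here is the formula at two time-like points. For vectors $\gl,\mu$ we write throughout
\[
\sm{\gl}:=\sum_i\gl_i,\qquad \Gamma(\gl-\mu):=\prod_{i,j}\Gamma(\gl_i-\mu_j),\qquad
s_n(\gl):=\frac1{(2\pi\iota)^nn!}\prod_{i\ne j}\frac1{\Gamma(\gl_i-\gl_j)},
\]
where $\iota=\sqrt{-1}$ and scalars count as vectors of length one. Let $m_1<m_2$ and $n_1\le n_2=N$, and put $\gb=(\gb_1,\dots,\gb_N)$. The density of $(\log Z_{m_1,n_1},\log Z_{m_2,n_2})$ at $(a_1,a_2)$ is
\begin{align*}
\prod_{i\le m_2,\,j\le N}\frac1{\Gamma(\ga_i+\gb_j)}
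&\int\dd\gl\ s_N(\gl)\prod_{i\le m_1}\Gamma(\gl+\ga_i)\prod_{j=n_1+1}^N\Gamma(\gl-\gb_j)\\
\times&\int\dd\gamma\,\dd\gd\ s_{N-n_1}(\gamma)s_{n_1-1}(\gd)
\int\dd\mu\ s_N(\mu)\,e^{a_1(\sm\gl-\sm\mu)}
\frac{\Gamma(\gamma-\gl)\Gamma(\mu-\gamma)\Gamma(\gl-\gd)\Gamma(\gd-\mu)}{\Gamma(\gamma-\gd)\Gamma(\gd-\gamma)}\\
\times&\ \frac{\prod_{i=m_1+1}^{m_2}\Gamma(\mu+\ga_i)}{\prod_{j=n_1+1}^N\Gamma(\mu-\gb_j)}\,
e^{a_2(\sm\mu-\sm\gb)}\int\dd\gd'\ s_{N-1}(\gd')\,\Gamma(\mu-\gd')\Gamma(\gd'-\gb),
\end{align*}
with the contours of Section \ref{sec:formula}. The variables $\gamma$ and $\gd$ account for the columns to the right and to the left of $n_1$. At space-like points $\gamma$ is absent and $\gd$ can be integrated out, which leads to formulae of the type found in \cite{NZ}.

We do not obtain a Fredholm determinant, and we do not analyse the formula asymptotically. Also, while the density is obtained for all configurations, we have a contour integral for the Laplace transform only when vertical contours can be used (Corollary \ref{cor:laplace}). This case includes time-like configurations.

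Several ideas come from earlier work. The intertwining relation behind Proposition \ref{prop:inter} is due to Corwin, O'Connell, Sepp\"al\"ainen and Zygouras \cite{COSZ14}. At zero temperature, Dieker and Warren \cite{DW08} inverted the corresponding intertwining kernel. Our nested contours, and the splitting of variables into two families, were suggested by \cite{JR21,L22}. Theorem \ref{thm:twosided} is an archimedean counterpart of an unramified Rankin--Selberg computation of Yan and Zhang \cite{YZ}. Its one-sided case corresponds to the recursion of Kharchev and Lebedev \cite{KL01}, and Kozlowski \cite{K13} has given Mellin--Barnes representations based on splitting the Toda chain into two blocks. We give a direct proof.

Section \ref{sec:whitt} treats Whittaker functions. Section \ref{sec:rows} describes the evolution of a row of partition functions through Baxter operators. Section \ref{sec:multi} contains the main theorem, its proof and its consequences.

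\section{Whittaker functions and a two-sided Stade identity}\label{sec:whitt}

\subsection{Reminder of Baxter operators and Whittaker functions}
We use logarithmic coordinates. For $x,x'\in\R^n$ and $y\in\R^{n-1}$ define
\begin{align*}
B_\theta(x',x)&:=\exp\Big(-\theta(\sm{x'}-\sm x)-\sum_{i=1}^ne^{x_i-x_i'}-\sum_{i=1}^{n-1}e^{x'_{i+1}-x_i}\Big),\\
Q_\theta(x,y)&:=\exp\Big(\theta(\sm x-\sm y)-\sum_{i=1}^{n-1}\big(e^{y_i-x_i}+e^{x_{i+1}-y_i}\big)\Big).
\end{align*}
The Whittaker functions are defined by Givental's recursion
\[
\psi_{\gl_1,\dots,\gl_n}(x)=\int Q_{\gl_n}(x,y)\,\psi_{\gl_1,\dots,\gl_{n-1}}(y)\,\dd y,
\]
starting from $\psi=1$ for $n=0$. They are symmetric in $\gl$. They satisfy $|\psi_\gl|\le\psi_{\Re\gl}$ and $\psi_{\gl+c}(x)=e^{c\sm x}\psi_\gl(x)$ for scalar $c$, and also $\psi_\gl(x_1,\dots,x_n)=\psi_{-\gl}(-x_n,\dots,-x_1)$. We will use three known results.

\begin{theorem}\label{thm:known}\leavevmode
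\begin{itemize}
\item[{\bf 1.}] {\rm(Plancherel \cite{STS94,KL01})} The transform $\widehat G(\gl)=\int G(x)\psi_{-\gl}(x)\,\dd x$ extends to an isometry from $L^2(\R^n)$ onto the symmetric functions in $L^2((\iota\R)^n,s_n(\gl)\dd\gl)$.
\item[{\bf 2.}] {\rm(Baxter eigenrelation \cite{GLO08})} If $\Re(\theta+\gl_i)>0$ for all $i$, then
\[
\int B_\theta(x',x)\psi_\gl(x)\,\dd x=\Gamma(\gl+\theta)\psi_\gl(x'),\qquad
\int\psi_{-\gl}(x')B_\theta(x',x)\,\dd x'=\Gamma(\gl+\theta)\psi_{-\gl}(x).
\]
\item[{\bf 3.}] {\rm(Stade \cite{St02,OSZ14})} If $\Re(\gamma_j-\gl_i)>0$ for all $i,j$, then
\[
\int e^{-e^{a-x_n}}\psi_\gl(x)\psi_{-\gamma}(x)\,\dd x=e^{a(\sm\gl-\sm\gamma)}\,\Gamma(\gamma-\gl).
\]
\end{itemize}
\end{theorem}

For $\theta>0$ the kernel $B_\theta$ is dominated by an integrable convolution kernel, so it defines a bounded operator on $L^2(\R^n)$. By Parts 1 and 2,
\begin{equation}\label{eq:mult}
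\widehat{B_\theta G}(\gl)=\Gamma(\gl+\theta)\,\widehat G(\gl).
\end{equation}
Hence these operators commute, are injective and have dense range.

The following identities are immediate from the definitions. Here $x,x',u\in\R^p$, $y,y',v\in\R^q$, $z\in\R^{q-1}$ and $a\in\R$, and terms which refer to an empty vector are omitted:
\begin{align}
B_\theta((x',y'),(x,y))&=B_\theta(x',x)\,e^{-e^{y_1'-x_p}}\,B_\theta(y',y),\label{eq:split1}\\
Q_\theta((x,a,y),(u,v))&=e^{\theta a}\,B_{-\theta}(x,u)\,e^{-e^{a-u_p}-e^{v_1-a}}\,B_\theta(v,y),\label{eq:split2}\\
B_\theta((a,z),v)&=e^{-\theta a}\,e^{-e^{v_1-a}}\,Q_\theta(v,z).\label{eq:split3}
\end{align}
We also need a rough bound.

\begin{lemma}\label{lem:psi}
If $\Re\gl_i\ge0$ for all $i$, then, with $C$ depending only on $\Re\gl$,
\[
|\psi_\gl(x)|\le C\,e^{x_1\Re\sm\gl}\,(1+|x_1-x_n|)^{n(n-1)/2}\exp\Big(-\sum_{i=1}^{n-1}e^{(x_{i+1}-x_i)/2}\Big).
\]
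\end{lemma}

\begin{proof}
We may take $\gl$ real. The recursion writes $\psi_\gl(x)$ as an integral over triangular arrays with bottom row $x$. The integrand contains $\exp(-\sum_de^d)$, where $d$ runs over differences of neighbouring entries. The coefficient of $\gl_i$ in the exponent is $x_1$ plus a sum of some of the $d$'s. Hence a quarter of $\sum_de^d$ absorbs the $\gl$-dependent factor, up to $Ce^{x_1\sm\gl}$.

By the arithmetic-geometric mean inequality, half of $\sum_de^d$ is at least $\sum_ie^{(x_{i+1}-x_i)/2}$. Finally, every entry lies in $[x_n-t,x_1+t]$, where $t=\sum_d\max(d,0)\le\sum_de^d$. So the integral of the remaining quarter is at most $C(1+|x_1-x_n|)^{n(n-1)/2}$.
\end{proof}

\subsection{Extension of Stade's identity}
We now freeze one argument of $\psi_\gl$ and transform separately in the arguments before it and after it.

\begin{theorem}[two-sided Stade identity]\label{thm:twosided}
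Let $n=p+q+1$, $\gl\in\C^n$, $\gamma\in\C^p$ and $\gd\in\C^q$, with $\Re\gamma_j>\Re\gl_i>\Re\gd_l$ for all $i,j,l$. For $a\in\R$,
\begin{equation}\label{eq:twosided}
\int_{\R^p\times\R^q}\psi_\gl(x,a,y)\,\psi_{-\gamma}(x)\,\psi_{-\gd}(y)\,\dd x\,\dd y
=e^{a(\sm\gl-\sm\gamma-\sm\gd)}\,\frac{\Gamma(\gamma-\gl)\,\Gamma(\gl-\gd)}{\Gamma(\gamma-\gd)},
\end{equation}
and the integral converges absolutely.
\end{theorem}

\begin{proof}
For real parameters all integrands below are positive, so the computation proves absolute convergence and then applies to complex parameters. Call the left hand side $I(\gl;\gamma,\gd)$. Put $\gl'=(\gl_1,\dots,\gl_{n-1})$ and
\[
J:=\int_{\R^p\times\R^q}\psi_{\gl'}(u,v)\,\psi_{-\gamma}(u)\,\psi_{-\gd}(v)\,e^{-e^{a-u_p}-e^{v_1-a}}\,\dd u\,\dd v.
\]
Apply the recursion to $\psi_\gl$, use \eqref{eq:split2}, and integrate over $x$ and $y$ with the eigenrelation. This gives
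\begin{equation}\label{eq:IJ}
I(\gl;\gamma,\gd)=e^{\gl_na}\,\Gamma(\gamma-\gl_n)\,\Gamma(\gl_n-\gd)\,J.
\end{equation}
If $q=0$, then $J$ is Stade's integral and \eqref{eq:twosided} follows.

Let $q\ge1$ and $\gd'=(\gd_1,\dots,\gd_{q-1})$. The eigenrelation with $\theta=-\gd_q$, together with \eqref{eq:split1} and \eqref{eq:split3}, gives
\[
\Gamma(\gl'-\gd_q)\,\psi_{\gl'}(x,a,z)=e^{\gd_qa}\int B_{-\gd_q}(x,u)\,e^{-e^{a-u_p}-e^{v_1-a}}\,Q_{-\gd_q}(v,z)\,\psi_{\gl'}(u,v)\,\dd u\,\dd v.
\]
Integrate this against $\psi_{-\gamma}(x)\psi_{-\gd'}(z)$, using the eigenrelation in $x$ and the recursion in $z$. We find
\[
\Gamma(\gl'-\gd_q)\,I(\gl';\gamma,\gd')=e^{\gd_qa}\,\Gamma(\gamma-\gd_q)\,J.
\]
Eliminating $J$ with \eqref{eq:IJ} proves \eqref{eq:twosided} by induction on $q$.
\end{proof}

We will need the integral of $\psi_\gl\psi_{-\mu}$ over the hyperplane $x_{p+1}=a$. This diverges in general, so we introduce the damping factor
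\begin{equation}\label{eq:omega}
\omega_\eps(x,a,y):=\exp\Big(-2\eps\sum_{i=1}^p(x_i-a)-2\eps\sum_{i=1}^q(a-y_i)\Big).
\end{equation}
As a function of $\xi=(x,a,y)\in\R^n$ it equals $\prod_ie^{2\eps k_i(\xi_{i+1}-\xi_i)}$, with integers $1\le k_i\le n$. Define also
\begin{equation}\label{eq:W}
W_\eps(\gl,\mu;\gamma,\gd):=s_p(\gamma)s_q(\gd)\,
\frac{\Gamma(\gamma-\gl+\eps)\,\Gamma(\mu-\gamma+\eps)\,\Gamma(\gl-\gd+\eps)\,\Gamma(\gd-\mu+\eps)}{\Gamma(\gamma-\gd+2\eps)\,\Gamma(\gd-\gamma+2\eps)}.
\end{equation}

\begin{proposition}\label{prop:matrix}
Let $\eps>0$ and $\gl\in(\iota\R)^n$. Suppose that $\mu\in(\iota\R)^n$, or that $p=0$ and $\Re\mu_i\le0$ for all $i$. Then
\[
\int(\omega_\eps\psi_\gl\psi_{-\mu})(x,a,y)\,\dd x\,\dd y
=e^{a(\sm\gl-\sm\mu)}\int_{(\iota\R)^{n-1}}W_\eps(\gl,\mu;\gamma,\gd)\,\dd\gamma\,\dd\gd.
\]
Moreover, $\int(\omega_\eps\psi_0\psi_{-\Re\mu})(x,a,y)\,\dd x\,\dd y$ is locally bounded in $a$.
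\end{proposition}

\begin{proof}
By Lemma \ref{lem:psi}, the functions $\omega_\eps^{1/2}\psi_\gl$ and $\omega_\eps^{1/2}\psi_{-\mu}$ decay exponentially in $(x,y)$, locally uniformly in $a$. This gives the last claim. Now apply the Plancherel theorem on $\R^p\times\R^q$, transforming the first function against $\psi_{-\gamma}(x)\psi_{-\gd}(y)$ and the second against $\psi_\gamma(x)\psi_\gd(y)$. The factor $\omega_\eps^{1/2}$ only shifts the parameters by $\pm\eps$. By \eqref{eq:twosided}, the two transforms are
\[
e^{a(\sm\gl-\sm\gamma-\sm\gd)}\frac{\Gamma(\gamma-\gl+\eps)\Gamma(\gl-\gd+\eps)}{\Gamma(\gamma-\gd+2\eps)}
\quad\text{and}\quad
e^{a(\sm\gamma+\sm\gd-\sm\mu)}\frac{\Gamma(\mu-\gamma+\eps)\Gamma(\gd-\mu+\eps)}{\Gamma(\gd-\gamma+2\eps)}.\qedhere
\]
\end{proof}

\section{Row dynamics and Baxter operators}\label{sec:rows}

The law of the weights does not change under $(\ga_i,\gb_j)\mapsto(\ga_i+c,\gb_j-c)$, and only finitely many parameters matter. From now on we therefore assume, without loss of generality, that
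\begin{equation}\label{eq:sign}
\ga_i>0>\gb_j\qquad\text{for all } i,j.
\end{equation}

\subsection{The transition operator}
Fix $N$ and write $n^*:=N+1-n$. We record row $m$ as the vector $x\in\R^N$ with $x_{n^*}=\log Z_{m,n}$. Since $Z_{m,n}=w_{mn}(Z_{m-1,n}+Z_{m,n-1})$, the rows form a Markov chain. If a signed measure on $\R^N$ has density $\rho$, we call $\exp(\sum_n\gb_nx_{n^*})\rho(x)$ its \emph{tilted density}. In this section we drop the normalising factor $\prod_{n\le N}\Gamma(\ga_m+\gb_n)^{-1}$ of each row $m$.

The tilted density of the first row is then
\begin{equation}\label{eq:F1}
F_1(x)=\exp\Big(-\ga_1x_1+\sum_{n=2}^N\gb_nx_{n^*+1}-\sum_{i=1}^{N-1}e^{x_{i+1}-x_i}-e^{-x_N}\Big).
\end{equation}
In the variables $t_n=\log w_{1n}$ it equals $\prod_n\exp(-(\ga_1-\gb_{n+1}-\dots-\gb_N)t_n-e^{-t_n})$, so $F_1\in L^2$.

Adding a row with parameter $\ga$ acts on tilted densities by the kernel
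\[
P_\ga(x',x)=\prod_{n=1}^N\pi_n(x'_{n^*},x_{n^*};x'_{n^*+1}),\qquad
\pi_n(a',a;b):=(e^a+e^b)^{\ga+\gb_n}e^{-\ga a'-\gb_na-e^{a-a'}-e^{b-a'}},
\]
where $x'_{N+1}=-\infty$. With $t=a'-a$ we have $\pi_n\le Ce^{-\ga t}(1+e^t)^{\ga+\gb_n}e^{-e^{-t}}$, which is integrable by \eqref{eq:sign}. Thus $P_\ga$ is bounded on $L^2(\R^N)$.

\subsection{Factorisation of the Baxter operator}
For $1\le n\le N$ define two operators on $L^2(\R^N)$:
\begin{itemize}
\item $U_n$ applies $B_{-\gb_n}$ in the first $n^*$ coordinates;
\item $D_n$ applies $B_{-\gb_n}$ in the last $n-1$ coordinates and then multiplies by $\exp(-e^{x_{n^*+1}-x_{n^*}})$. In particular $D_1$ is the identity.
\end{itemize}
They are bounded, injective and have dense range. By \eqref{eq:split1}, $B_{-\gb_n}=U_nD_n$. The operator $D_l$ involves only coordinates with index at least $l^*$, and $U_n$ only those with index at most $n^*$. So they commute when $l<n$, and hence
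\begin{equation}\label{eq:fact}
B_{-\gb_1}\cdots B_{-\gb_n}=U_1\cdots U_n\,D_1\cdots D_n\qquad(1\le n\le N).
\end{equation}
Put $U:=U_1\cdots U_N$ and $D:=D_1\cdots D_N$.

\begin{proposition}\label{prop:inter}
If $\ga+\gb_n>0$ for all $n$, then $P_\ga D=DB_\ga$ and $UP_\ga=B_\ga U$.
\end{proposition}

\begin{proof}
The first identity is a form of the intertwining in \cite{COSZ14}, and we recall its proof. For $N=1$ we have $P_\ga=B_\ga$. For $N\ge2$, let a prime denote the operators of the system with $N-1$ columns, acting in the last $N-1$ coordinates, and set $(\Pi G)(a',y):=\int\pi_N(a',a;y_1)G(a,y)\,\dd a$. Then $P_\ga=\Pi P'_\ga$ and $D=D'D_N$. Also $\Pi$ commutes with $D'$, because neither integrates over $y_1$. By induction it suffices to show that $D_NB_\ga=\Pi B_\ga'D_N$.

We compare the kernels from $(a,v)$ to $(a',y)$. Put $\theta=\ga+\gb_N$, $v_0=a$, $y_N=-\infty$, $X_i=e^{v_i}+e^{y_{i+1}}$, $Y_i=e^{-y_i}+e^{-v_{i-1}}$ and
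\[
I_\pm:=\int_{\R^{N-1}}\exp\Big(\pm\theta\sm t-\sum_{i=1}^{N-1}(X_ie^{-t_i}+Y_ie^{t_i})\Big)\dd t.
\]
Up to the common factor $\exp(-\ga a'-e^{a-a'}-e^{y_1-a'})$, the two kernels are
\[
e^{\ga a+\gb_N\sm y+\ga\sm v}\,I_-\qquad\text{and}\qquad X_0^\theta\,e^{-\gb_Na-\ga\sm y-\gb_N\sm v}\,I_+.
\]
The substitution $t_i\mapsto\log(X_i/Y_i)-t_i$ gives $I_-=I_+\prod_i(Y_i/X_i)^\theta$. Since $Y_i=X_{i-1}e^{-y_i-v_{i-1}}$, the product $\prod_iY_i/X_i$ telescopes to $X_0e^{-a-\sm y-\sm v}$. So the kernels agree.

By \eqref{eq:fact}, $UD$ commutes with $B_\ga$. Therefore $UP_\ga D=UDB_\ga=B_\ga UD$, and the second identity follows because $D$ has dense range.
\end{proof}

\subsection{Observing a single column}
\begin{definition}
For $F,G\in L^2(\R^N)$ we write $F\sim_nG$ if $UF=B_{-\gb_1}\cdots B_{-\gb_n}G$. By \eqref{eq:fact} and the injectivity of the $U_l$, this is equivalent to
\begin{equation}\label{eq:rep}
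U_{n+1}\cdots U_NF=D_1\cdots D_nG.
\end{equation}
\end{definition}

We also need to discard columns. Let $\mathcal H_n$ be the space of functions $G$ on $\R^n$ such that $(1+e^{x_1})^bG\in L^2$ for every $b\ge0$, with these norms, and let $\mathcal H_0=\C$. Define
\[
(T_nG)(y):=\int_{\R^n}Q_{-\gb_n}(x,y)G(x)\,\dd x=\int e^{-\gb_na}\,e^{-e^{y_1-a}}\,B_{-\gb_n}(y,v)\,G(a,v)\,\dd v\,\dd a,
\]
where the second form comes from \eqref{eq:split2}. Since $(1+e^{y_1})^be^{-e^{y_1-a}}\le C(1+e^a)^b$ and $\gb_n<0$, the Cauchy--Schwarz inequality in $a$ shows that $T_n:\mathcal H_n\to\mathcal H_{n-1}$ is continuous. Givental's recursion gives, for $N'<N$ and $\mu\in(\iota\R)^{N'}$,
\begin{equation}\label{eq:T}
(T_{N'+1}\cdots T_NG)^{\wedge}(\mu)=\int G(x)\,\psi_{-\bar\mu}(x)\,\dd x,\qquad\bar\mu=(\mu,\gb_{N'+1},\dots,\gb_N),
\end{equation}
provided $\int|G|\psi_{-\Re\bar\mu}<\infty$.

The next proposition collects the rules from which the joint law will be built.

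\begin{proposition}\label{prop:rules}\leavevmode
\begin{itemize}
\item[{\bf 1.}] $F_1\sim_1G$, where $\widehat G(\gl)=\Gamma(\gl+\ga_1)\prod_{j=2}^N\Gamma(\gl-\gb_j)$.
\item[{\bf 2.}] Suppose that $F\sim_nG$, and that $G'\in L^2$ satisfies
\[
\widehat{G'}(\gl)=\widehat G(\gl)\prod_{i=m+1}^{m'}\Gamma(\gl+\ga_i)\ \frac{\prod_{j=n'+1}^N\Gamma(\gl-\gb_j)}{\prod_{j=n+1}^N\Gamma(\gl-\gb_j)}.
\]
Then $P_{\ga_{m'}}\cdots P_{\ga_{m+1}}F\sim_{n'}G'$.
\item[{\bf 3.}] If $F\sim_nG$ and $f$ is bounded and measurable, then $f(x_{n^*})F\sim_nf(x_{n^*})G$.
\item[{\bf 4.}] Suppose that $F\sim_NG$ with $G\in\mathcal H_N$. Let $F'$ be the tilted density of the marginal on the first $N'<N$ columns. Then $F'\sim_{N'}T_{N'+1}\cdots T_NG$ in the system with $N'$ columns. For $N'=0$ this means that the total mass is $T_1\cdots T_NG$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf 1.} Apply $U_N,U_{N-1},\dots,U_2$ in turn to \eqref{eq:F1}. By \eqref{eq:split2} with $q=0$, each application is one step of Givental's recursion. Hence $U_2\cdots U_NF_1=\psi_{-\ga_1,\gb_N,\dots,\gb_2}(x)\,e^{-e^{-x_N}}$, and Stade's identity gives the transform.

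{\bf 2.} This follows from $UP_\ga=B_\ga U$ and \eqref{eq:mult}.

{\bf 3.} None of the operators in \eqref{eq:rep} integrates over $x_{n^*}$. So multiplication by $f(x_{n^*})$ commutes with all of them.

{\bf 4.} By \eqref{eq:rep}, $F=D'D_NG$. For $N'=N-1$ we get $F'=\int e^{-\gb_Na}F(a,\cdot)\,\dd a=D'T_NG$, which is the claim. The general case follows by iteration.
\end{proof}

When $n'>n$, the multiplier in Part 2 contains inverse Baxter operators, and the hypothesis $G'\in L^2$ can fail. We deal with this in Section \ref{sec:main}.

\section{Multi-time distribution of the log-gamma polymer}\label{sec:multi}

\subsection{The contour integral formula}\label{sec:formula}
Take any $k$ distinct lattice points. Label them $(m_1,n_1),\dots,(m_k,n_k)$ so that $m_1\le\dots\le m_k$, with $n_r<n_{r-1}$ whenever $m_r=m_{r-1}$. Put $(m_0,n_0)=(0,1)$, $\Delta m_r=m_r-m_{r-1}$, $\Delta n_r=n_r-n_{r-1}$ and
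\[
N_r:=\max_{s\ge r}n_s,\qquad N_{k+1}:=0,\qquad p_r:=N_r-n_r,\qquad q_r:=n_r-1.
\]
Note that $N_{r+1}<N_r$ forces $n_r=N_r$, and so $p_r=0$.

The integration variables are $\gl^r\in\C^{N_r}$, $\gamma^r\in\C^{p_r}$ and $\gd^r\in\C^{q_r}$ for $1\le r\le k$. We complete $\gl^{r+1}$ to a vector of length $N_r$ by setting
\[
\bar\gl^{r+1}:=(\gl^{r+1},\gb_{N_{r+1}+1},\dots,\gb_{N_r}),\qquad\text{and we put}\qquad\sigma_r:=\sm{\gl^r}-\sm{\bar\gl^{r+1}}.
\]
Define
\begin{equation}\label{eq:g}
g_r(\gl):=\prod_{i=m_{r-1}+1}^{m_r}\Gamma(\gl+\ga_i)\ \frac{\prod_{j=n_r+1}^{N_r}\Gamma(\gl-\gb_j)}{\prod_{j=n_{r-1}+1}^{N_r}\Gamma(\gl-\gb_j)},
\qquad
\cN:=\prod_{r=1}^k\prod_{i=m_{r-1}+1}^{m_r}\prod_{j=1}^{N_r}\Gamma(\ga_i+\gb_j),
\end{equation}
where the denominator is omitted for $r=1$ and empty products equal one.

We now describe the contours. Let $h(t):=|t|/\log(e+|t|)$. For a fixed $K\ge0$, let
\[
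\ell_c:=\{c-Kh(t)+\iota t:\ t\in\R\},
\]
oriented upwards. We call $K$ \emph{admissible} if
\begin{equation}\label{eq:kappa}
\kappa_r:=\frac\pi2(\Delta m_r-\Delta n_r)+K(\Delta m_r+\Delta n_r)>0\qquad\text{for } r=1,\dots,k.
\end{equation}
\emph{The value $K=\pi/2-1/N_1$ is always admissible.} Indeed, it gives $\kappa_r=(\pi-1/N_1)\Delta m_r-\Delta n_r/N_1$, and either $\Delta m_r\ge1$ and $\Delta n_r<N_1$, or $\Delta m_r=0$ and $\Delta n_r<0$. The value $K=0$, which gives vertical lines, is admissible if and only if $\Delta m_r>\Delta n_r$ for all $r$.

Recalling \eqref{eq:sign}, choose $0=c_0<c_1<\dots<c_{2k}$ and $0=d_0<d_1<\dots<d_{2k}$, all smaller than $\min_{i,j}\{1/4,\ga_i,-\gb_j\}$. Each coordinate is integrated as follows:
\begin{equation}\label{eq:contours}
\gl^r_i\ \text{over}\ \ \ell_{-d_{2r-2}}-\ell_0+\ell_{c_{2r-2}},\qquad
\gamma^r_i\ \text{over}\ \ \ell_{c_{2r-1}},\qquad
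\gd^r_i\ \text{over}\ \ \ell_{-d_{2r-1}}.
\end{equation}
Thus $\gl^1_i$ runs over $\ell_0$, while for $r\ge2$ the variable $\gl_i^r$ runs over three curves, the middle one traced downwards.

\begin{theorem}[$k$-point density]\label{thm:main}
For any $k$ distinct points, labelled as above, and any admissible $K$, the vector $(\log Z_{m_r,n_r})_{r=1}^k$ has the continuous density
\begin{equation}\label{eq:main}
\begin{split}
\mathsf p(a_1,\dots,a_k)=\frac1\cN\int\prod_{r=1}^k&\ \dd\gl^r\,\dd\gamma^r\,\dd\gd^r\ s_{N_r}(\gl^r)\,s_{p_r}(\gamma^r)\,s_{q_r}(\gd^r)\ g_r(\gl^r)\,e^{a_r\sigma_r}\\
&\times\frac{\Gamma(\gamma^r-\gl^r)\,\Gamma(\bar\gl^{r+1}-\gamma^r)\,\Gamma(\gl^r-\gd^r)\,\Gamma(\gd^r-\bar\gl^{r+1})}{\Gamma(\gamma^r-\gd^r)\,\Gamma(\gd^r-\gamma^r)},
\end{split}
\end{equation}
with the contours \eqref{eq:contours}. The integrand decays exponentially along the contours, locally uniformly in $a$.
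\end{theorem}

In particular, the probability of a box $\prod_r[a_r,a_r']$ is obtained by replacing $e^{a_r\sigma_r}$ with $(e^{a_r'\sigma_r}-e^{a_r\sigma_r})/\sigma_r$.

\subsection{Road map}
We first assume that consecutive points are separated by many rows. The inverse Baxter operators are then absorbed by the ordinary ones, and Proposition \ref{prop:rules} expresses the joint law through bounded operators. After inserting the damping factor, Proposition \ref{prop:matrix} turns this into an integral over imaginary axes, with integrand
\begin{equation}\label{eq:I}
\cI_\eps:=\frac1\cN\prod_{r=1}^ks_{N_r}(\gl^r)\,g_r(\gl^r)\,e^{a_r\sigma_r}\,W_\eps(\gl^r,\bar\gl^{r+1};\gamma^r,\gd^r).
\end{equation}
The integrand of \eqref{eq:main} is $\cI_0$. Lemma \ref{lem:nest} moves the contours to a position where $\eps$ can be sent to zero. For a general configuration we insert extra rows, bend the contours, and then remove the extra rows by a limit. All of these steps rely on the estimate in Lemma \ref{lem:decay}.

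\subsection{Auxiliary results}
Write $\|\gl\|:=\sum_i|\Im\gl_i|$ and $\nu^r:=(\gamma^r,\gd^r)$. Let $R$ be the largest absolute value of the imaginary part of an integration variable.

\begin{lemma}\label{lem:decay}
Suppose that each variable lies on some $\ell_c$ with $|c|\le1$, all with the same $K$. Suppose also that the arguments of the gamma functions in the numerator of $\cI_\eps$ stay at a fixed positive distance from the poles. Then, as $R\to\infty$,
\begin{equation}\label{eq:decay}
\log|\cI_\eps|\le-\sum_{r=1}^k\kappa_r\|\gl^r\|-\pi\sum_{r=1}^k\Big(\max_j|\Im\nu_j^r|-\|\gl^r\|\Big)_++o(R),
\end{equation}
uniformly for $K,\eps,a$ in compact sets. In particular, $\cI_\eps$ decays exponentially in $R$ if $K$ is admissible. The bound remains valid if factors with bounded argument are deleted, or if identical factors in the numerator and denominator are cancelled. In that case the hypothesis is needed only for the remaining factors.
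\end{lemma}

\begin{proof}
\emph{A single factor.} Each gamma function has argument $w=z-z'+O(1)$, where $z,z'$ are integration variables or zero. Let $t,t'$ be their imaginary parts. We claim that
\begin{equation}\label{eq:stirling}
\pm\log|\Gamma(w)|\le\mp\Big(K(|t|-|t'|)+\frac\pi2|t-t'|\Big)+o(R),
\end{equation}
with the upper sign for numerators and the lower sign for denominators.

Since $h$ is $1$-Lipschitz, $|\Re w|\le K|t-t'|+O(1)$, so Stirling's formula applies uniformly when $|w|$ is large. If $|t-t'|\le R/\log^2R$, then the left side of \eqref{eq:stirling} is at most $O(1+|w|\log(2+|w|))=o(R)$, and the bracket is $o(R)$ too. Otherwise $\log|w|=\log R+O(\log\log R)$, while $\Re w=O(R/\log R)$. Therefore
\[
\log|\Gamma(w)|=\Re w\,\log R-\frac\pi2|t-t'|+o(R).
\]
Finally, $h(t)\log R=|t|+o(R)$ uniformly for $|t|\le R$, as one sees by separating $|t|\le R/\log^2R$ from the rest. This proves \eqref{eq:stirling}.

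The factors $e^{a_r\sigma_r}$ are $e^{o(R)}$. We now add up \eqref{eq:stirling} over all factors. Deleted or cancelled factors contribute $o(R)$ to this sum, which accounts for the last assertion of the lemma. The number of gamma factors per coordinate in $g_r$, with denominators counted negatively, is
\[
b_1=m_1+p_1,\qquad b_r=\Delta m_r-\Delta n_r-(N_{r-1}-N_r)\quad(r\ge2).
\]

\emph{The coefficient of $-K$.} The Sklyanin measures and the denominator of $W_\eps$ contribute nothing. The variables $\nu^r$ cancel in the numerator of $W_\eps$, because $\gl^r$ and $\bar\gl^{r+1}$ have the same length. Using $q_r-p_r=2n_r-N_r-1$, we are left with
\[
\sum_r\Big(b_r\|\gl^r\|+(q_r-p_r)\big(\|\gl^r\|-\|\gl^{r+1}\|\big)\Big)=\sum_r(\Delta m_r+\Delta n_r)\|\gl^r\|.
\]

\emph{The coefficient of $-\pi/2$.} For $\gl\in\C^N$ and $\nu\in\C^{N-1}$ put
\[
S(\gl):=\sum_{i<j}|\Im(\gl_i-\gl_j)|,\qquad E(\gl,\nu):=\sum_{i,j}|\Im(\gl_i-\nu_j)|-S(\gl)-S(\nu).
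\]
Since $S(\bar\gl^r)=S(\gl^r)+(N_{r-1}-N_r)\|\gl^r\|$, the coefficient equals
\[
\sum_{r=1}^k\Big(E(\gl^r,\nu^r)+E(\bar\gl^{r+1},\nu^r)\Big)+b_1\|\gl^1\|-S(\gl^1)+\sum_{r=2}^k(\Delta m_r-\Delta n_r)\|\gl^r\|.
\]
Here $S(\gl^1)\le(N_1-1)\|\gl^1\|$ and $b_1-(N_1-1)=\Delta m_1-\Delta n_1$.

It remains to bound $E$ from below. Let $L(t)$ and $V(t)$ count the coordinates of $\gl$ and $\nu$ with imaginary part above $t$. Writing each distance as the length of the set of $t$ separating the two points, we obtain
\begin{align*}
E(\gl,\nu)&=\int_\R\Big(L(N-1-V)+V(N-L)-L(N-L)-V(N-1-V)\Big)\dd t\\
&=\int_\R(L-V)(L-V-1)\,\dd t.
\end{align*}
The integrand is nonnegative because $L-V$ is an integer. It is at least $2$ if $L=0<V$, and also if $L=N$ and $V<N-1$. Hence $E(\gl,\nu)\ge2(\max_j|\Im\nu_j|-\|\gl\|)_+$, and \eqref{eq:decay} follows.
\end{proof}

The hypothesis on poles holds on the contours \eqref{eq:contours}, for every $K$ and all small $\eps\ge0$. Indeed, a numerator argument has the form $b+(\vartheta+\iota)\tau$, with $\tau$ real, $|\vartheta|\le K$, and $b$ bounded away from $\{0,-1,-2,\dots\}$. Its distance from this set is at least that of $b$ divided by $1+K$.

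\begin{lemma}\label{lem:nest}
Suppose that $K=0$ is admissible. For all small $\eps>0$, the integral of $\cI_\eps$ with all variables on $\iota\R$ equals its integral over the contours \eqref{eq:contours} with $K=0$.
\end{lemma}

\begin{proof}
Take $2\eps$ smaller than all gaps in the sequences $(c_j)$ and $(d_j)$. For $r=k,k-1,\dots,1$ in turn, we move $\gamma=\gamma^r$, $\gd=\gd^r$ and $\mu=\gl^{r+1}$ from $\iota\R$ to their final contours. At this stage $\gl^r$ is still on $\iota\R$, while $\gamma^{r+1},\gd^{r+1}$ have already been moved. So $g_{r+1}$ and the $(r+1)$-th factor $W_\eps$ are holomorphic for $-d_{2r}\le\Re\mu_i\le c_{2r}$. Lemma \ref{lem:decay} controls all contributions from infinity below.

\emph{Taking residues.} We may assume that the $\gamma_j$ are distinct. Shift the $\mu_i$ one at a time to $\ell_{-d_{2r}}$. The only poles crossed are the simple poles $\mu_i=\gamma_j-\eps$. Each $j$ is used at most once, since the Sklyanin measure vanishes when two coordinates of $\mu$ coincide. We obtain a finite sum of terms, in each of which some of the $\mu_i$ are set equal to $\gamma_j-\eps$, with distinct $j$, and the others run over $\ell_{-d_{2r}}$.

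\emph{Moving $\gamma$ and $\gd$.} The residue at $\mu_i=\gamma_j-\eps$ produces the numerator factors
\[
\prod_{j'\ne j}\Gamma(\gamma_j-\gamma_{j'})\ \prod_l\Gamma(\gd_l-\gamma_j+2\eps).
\]
They cancel against identical factors in $s_{p_r}(\gamma)$ and in the denominator of \eqref{eq:W}. All other numerator arguments avoid the poles when
\[
0\le\Re\gamma_j\le c_{2r-1},\qquad-d_{2r-1}\le\Re\gd_l\le0.
\]
In particular, for $\mu_i\in\ell_{-d_{2r}}$ we have $-1<\Re(\mu_i-\gamma_j+\eps)<0$ and $\Re(\gd_l-\mu_i+\eps)>0$. So in every term we may move $\gamma$ to $\ell_{c_{2r-1}}$ and $\gd$ to $\ell_{-d_{2r-1}}$.

\emph{Summing the residues.} The points $\gamma_j-\eps$ are now the only poles in $\mu_i$ between $\ell_0$ and $\ell_{c_{2r}}$. Taking the residues at these points is therefore the same as integrating over $\ell_{c_{2r}}-\ell_0$. The sum of all terms is the integral with each $\mu_i$ on $\ell_{-d_{2r}}-\ell_0+\ell_{c_{2r}}$, as required.
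\end{proof}

\subsection{Main computations}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:decay}, the integral \eqref{eq:main} has the stated decay and defines a continuous function $\mathsf p$. It suffices to prove that
\begin{equation}\label{eq:goal}
\E\prod_{r=1}^kf_r(\log Z_{m_r,n_r})=\int_{\R^k}\mathsf p(a)\prod_{r=1}^kf_r(a_r)\,\dd a
\end{equation}
for continuous, compactly supported $f_r$. In Steps 1--3 we assume that
\begin{equation}\label{eq:many}
\Delta m_r\ge3N_1\qquad\text{for all } r.
\end{equation}
Every $K\ge0$ is then admissible.

\smallskip
{\bf Step 1. (Operator formula)} On $(\iota\R)^{N_r}$, Stirling's formula and \eqref{eq:many} bound both $g_r(\gl)$ and $g_r(\gl)/\Gamma(\gl+\ga_{m_r})$ by a polynomial times $e^{-\pi N_1\|\gl\|}$. The Sklyanin density is bounded by a polynomial times $e^{\pi(N_1-1)\|\gl\|}$. So these two functions are bounded and are integrable against $s_{N_r}(\gl)\dd\gl$.

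Let $M_r$ be the bounded operator on $L^2(\R^{N_r})$ which multiplies transforms by $g_r$. Let $T^{(r)}:=T_{N_{r+1}+1}\cdots T_{N_r}$, which is the identity if $N_{r+1}=N_r$. Define
\begin{equation}\label{eq:chain}
\widehat{G_1}:=g_1,\qquad G_{r+1}:=M_{r+1}T^{(r)}\big(f_r(x_{p_r+1})\,G_r\big),
\end{equation}
where $M_{k+1}$ is the identity on $\C$. When $T^{(r)}$ is not the identity we have $p_r=0$, so it acts on a function in $\mathcal H_{N_r}$.

Let $F^{(r)}$ be the tilted density of the first $N_r$ columns of row $m_r$, under the measure weighted by $\prod_{s<r}f_s(\log Z_{m_s,n_s})$, with normalising factors dropped as before. We claim that $F^{(r)}\sim_{n_r}G_r$. For $r=1$ this follows from Parts 1 and 2 of Proposition \ref{prop:rules}. The step from $r$ to $r+1$ uses Part 3, then Part 4 if $N_{r+1}<N_r$, and then the Markov property and Part 2. If $N_{r+1}<N_r$, the denominators in Part 2 and in $g_{r+1}$ are both empty. Applying Parts 3 and 4 once more at $r=k$ gives
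\begin{equation}\label{eq:opformula}
G_{k+1}=\cN\ \E\prod_{r=1}^kf_r(\log Z_{m_r,n_r}).
\end{equation}

\smallskip
{\bf Step 2. (Damping)} Define $G^\eps_r$ as in \eqref{eq:chain}, with $f_r(x_{p_r+1})$ replaced by $f_r(x_{p_r+1})\omega_\eps(x)$. Here $\omega_\eps$ is \eqref{eq:omega} with $(p,q)=(p_r,q_r)$. For $2\eps N_1\le1$ we have $\omega_\eps(x)\le\prod_i(1+e^{x_{i+1}-x_i})$. The inequality $(1+uv)e^{-u-v}\le Ce^{-u/2}$, for $u,v\ge0$, gives
\[
\prod_i(1+e^{x'_{i+1}-x'_i})\ B_\ga(x',x)\le C\prod_i\exp\Big(-\ga(x_i'-x_i)-\tfrac12e^{x_i-x_i'}\Big).
\]
The right side is an integrable convolution kernel. Hence the operators $\omega_\eps B_\ga$ are uniformly bounded on $L^2$, and they converge strongly to $B_\ga$ as $\eps\to0$. By Step 1, $G_1\in B_{\ga_{m_1}}L^2$, and $M_r$ is $B_{\ga_{m_r}}$ composed with a bounded operator. Induction on $r$ now gives $G_r^\eps\to G_r$. In particular $G^\eps_{k+1}\to G_{k+1}$.

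We next compute $G_{k+1}^\eps$. Suppose that $\widehat{G_r^\eps}$ is integrable against $s_{N_r}(\gl)\dd\gl$, as is the case for $r=1$. Then $G^\eps_r=\int\widehat{G^\eps_r}(\gl)\psi_\gl\,s_{N_r}(\gl)\dd\gl$ and $|G^\eps_r|\le C\psi_0$. By \eqref{eq:T}, Fubini's theorem and Proposition \ref{prop:matrix},
\[
\widehat{G^\eps_{r+1}}(\mu)=g_{r+1}(\mu)\int\dd a\,f_r(a)\int\dd\gl\,s_{N_r}(\gl)\,\widehat{G^\eps_r}(\gl)\,e^{a(\sm\gl-\sm{\bar\mu})}\int W_\eps(\gl,\bar\mu;\gamma,\gd)\,\dd\gamma\,\dd\gd,
\]
with all contours equal to $\iota\R$ and $g_{k+1}=1$. By the last claim of that proposition, this is at most $C|g_{r+1}(\mu)|$, so the computation can be iterated. We conclude that
\[
\frac{G^\eps_{k+1}}{\cN}=\int_{\R^k}\dd a\,\prod_rf_r(a_r)\int\cI_\eps,
\]
where the inner integral has all variables on $\iota\R$. The order of integration is immaterial by Lemma \ref{lem:decay}.

\smallskip
{\bf Step 3. (Contour deformation)} By Lemma \ref{lem:nest} we may use the contours \eqref{eq:contours} with $K=0$. On these, Lemma \ref{lem:decay} holds uniformly down to $\eps=0$. Dominated convergence and \eqref{eq:opformula} prove \eqref{eq:goal} for $K=0$.

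Now increase $K$ continuously, for all contours at once. No pole is met, by the observation following Lemma \ref{lem:decay}, and the integrand decays exponentially, uniformly along the deformation. By Cauchy's theorem the integral does not change. Thus \eqref{eq:goal} holds for every $K\ge0$ under \eqref{eq:many}.

\smallskip
{\bf Step 4. (Removing extra rows)} Consider an arbitrary configuration and an admissible $K$. Put $M=3N_1$. For $r=1,\dots,k$ in turn, insert a block of $M$ new rows with a large parameter $A$ in place of $\ga_i$. The block goes after the original row $m_r$ and after any blocks already inserted there. Let $Z^A$ denote the partition functions of the enlarged model. The points $(m_r+rM,n_r)$ satisfy \eqref{eq:many}.

Each new weight satisfies $Aw\to1$ in probability as $A\to\infty$. Paths to $(m_r+rM,n_r)$ which visit exactly one site in each new row are in bijection with the original paths to $(m_r,n_r)$. Every other path carries at least one more factor of order $1/A$. Therefore
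\begin{equation}\label{eq:Alimit}
A^{rM}Z^A_{m_r+rM,\,n_r}\longrightarrow Z_{m_r,n_r}\qquad\text{in probability, for each } r.
\end{equation}
Put $\tau_r=\sm{\gl^r}-\sum_{j\le N_r}\gb_j$ and $\tau_{k+1}=0$, so that $\sigma_r=\tau_r-\tau_{r+1}$. Shifting each $a_r$ by $-rM\log A$ multiplies the integrand by $\prod_rA^{-M\tau_r}$. By Step 3, the logarithms of the left sides of \eqref{eq:Alimit} therefore have joint density
\begin{equation}\label{eq:Adens}
\int\cI_0\ \prod_{r=1}^k\prod_{i=1}^{N_r}\Big(\frac{\varphi_A(\gl_i^r)}{\varphi_A(\gb_i)}\Big)^M,\qquad\varphi_A(z):=\frac{\Gamma(A+z)}{\Gamma(A)A^z}.
\end{equation}
Here $\cI_0$ is the integrand of the \emph{original} configuration, and the contours are \eqref{eq:contours} with the given $K$.

We have $\varphi_A\to1$ pointwise. To dominate it, let $z=c-Kh(t)+\iota t$ with $|c|\le1$, and put $J=\lceil Kh(t)\rceil$. Since $\Re z+J$ is bounded,
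\[
|\Gamma(A+z+J)|\le\Gamma(A+\Re z+J)\le C\,\Gamma(A)A^{\Re z+J}.
\]
For $j\ge0$ we also have $|A+z+j|\ge\max\{|t|,A-1-K|t|\}\ge(A-1)/(1+K)$. The functional equation of $\Gamma$ then gives
\[
|\varphi_A(z)|\le C(2+2K)^J=e^{o(|t|)},
\]
uniformly for large $A$. As $\cI_0$ decays exponentially, \eqref{eq:Adens} converges to $\mathsf p(a)$, locally uniformly in $a$. Together with \eqref{eq:Alimit}, this proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
The theorem also covers arbitrary initial data on $N$ columns. Take $(1,N),\dots,(1,1)$ as the first $N$ points and divide \eqref{eq:main} by the explicit, positive density of the first row. The result is the joint density at the remaining points of the Markov chain started from that row.
\end{remark}

\subsection{Laplace transforms and the O'Connell--Yor polymer}
On vertical contours the variables $a_r$ can be integrated out. Choose the sequences in \eqref{eq:contours} so that, in addition,
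\begin{equation}\label{eq:spread}
d_{2r}>N_1(d_{2r-2}+c_{2k})\qquad\text{for } r=1,\dots,k.
\end{equation}

\begin{corollary}\label{cor:laplace}
Suppose that $\Delta m_r>\Delta n_r$ for all $r$, and let $u_1,\dots,u_k>0$. Then $\E\exp(-\sum_ru_rZ_{m_r,n_r})$ is given by \eqref{eq:main} with $K=0$, with $e^{a_r\sigma_r}$ replaced by $\Gamma(\sigma_r)u_r^{-\sigma_r}$, and with $\gl^{r+1}$ integrated over
\begin{equation}\label{eq:cycle}
\sum_{j=0}^{p_r}\binom{N_{r+1}}j\,(\ell_{c_{2r}}-\ell_0)^j\times(\ell_{-d_{2r}})^{N_{r+1}-j}\qquad(1\le r<k).
\end{equation}
If $m_1\ge n_1>n_2>\dots>n_k$, this reduces to
\begin{equation}\label{eq:spacelike}
\E\,e^{-\sum_ru_rZ_{m_r,n_r}}=\frac1\cN\int\prod_{r=1}^k\dd\gl^r\,s_{n_r}(\gl^r)\,u_r^{-\sigma_r}\,\Gamma(\gl^r-\bar\gl^{r+1})\prod_{i=m_{r-1}+1}^{m_r}\Gamma(\gl^r+\ga_i),
\end{equation}
with each $\gl^r_i$ on $\ell_{-d_{2r-2}}$.
\end{corollary}

\begin{proof}
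As in the proof of Lemma \ref{lem:nest}, integration over $\ell_{c_{2r}}-\ell_0$ takes residues at the $p_r$ points $\gamma_j^r$, each at most once. So the contour of $\gl^{r+1}$ in \eqref{eq:main} may be replaced by \eqref{eq:cycle}. On each resulting product of lines, at least one coordinate of $\bar\gl^{r+1}$ has real part at most $-d_{2r}$. Hence $\Re\sigma_r$ is a positive constant, by \eqref{eq:spread}. Fubini's theorem and $\int e^{a\sigma-ue^a}\dd a=\Gamma(\sigma)u^{-\sigma}$ prove the first claim.

In the second case all $p_r$ vanish, and we use the known evaluation
\[
\int s_{n-1}(\gd)\,\Gamma(\gl-\gd)\,\Gamma(\gd-\mu)\,\dd\gd=\frac{\Gamma(\gl-\mu)}{\Gamma(\sm\gl-\sm\mu)},\qquad\Re\gl_i>\Re\gd_l>\Re\mu_j.
\]
To obtain it, take $p=0$ in Proposition \ref{prop:matrix} and integrate against $e^{2\eps na-e^a}\dd a$. The left side becomes Stade's integral after the reflection $x_i\mapsto-x_{n+1-i}$, and analytic continuation in $\gl,\mu$ gives the stated range.
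\end{proof}

For $k=1$, formula \eqref{eq:spacelike} is the formula of \cite{COSZ14}. For $k=2$, after exchanging rows and columns, it is the second formula of \cite[Theorem 2.12]{NZ}.

Finally, let $\mathsf B_1,\mathsf B_2,\dots$ be independent Brownian motions with drifts $-\gb_j>0$. A common change of drift only adds a multiple of $t$ to the free energy, so the sign is no restriction. The O'Connell--Yor partition function \cite{O12} is
\[
Z^{OY}_{t,n}:=\int_{0=s_0<s_1<\dots<s_n=t}\exp\Big(\sum_{j=1}^n\big(\mathsf B_j(s_j)-\mathsf B_j(s_{j-1})\big)\Big)\dd s_1\cdots\dd s_{n-1}.
\]

\begin{corollary}
Let $0=t_0<t_1\le\dots\le t_k$, with $n_r<n_{r-1}$ whenever $t_r=t_{r-1}$. The density of $(\log Z^{OY}_{t_r,n_r})_{r=1}^k$ is given by \eqref{eq:main} with $K=0$, after each product $\prod_{i=m_{r-1}+1}^{m_r}\Gamma(z+\ga_i)$ in \eqref{eq:g}, with $z=\gl_j$ or $z=\gb_j$, is replaced by $e^{(t_r-t_{r-1})z^2/2}$.
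\end{corollary}

\begin{proof}
Take $\ga_i=A$ and $m_r=\lfloor At_r\rfloor$. Then $K=0$ is admissible for large $A$. By Donsker's theorem, $\sum_{i\le At}\log(Aw_{ij})$ converges in law to $\mathsf B_j(t)+t/2$, jointly in $j$ and locally uniformly in $t$. Recognising Riemann sums, we see that the variables $e^{-t_r/2}A^{m_r}Z_{m_r,n_r}$ converge jointly in law to $Z^{OY}_{t_r,n_r}$; compare \cite[Section 4.2]{COSZ14}.

As in Step 4, this rescaling replaces each of the products above by
\[
\varphi_A(z)^{\Delta m_r}e^{(t_r-t_{r-1})z/2}\longrightarrow e^{(t_r-t_{r-1})z^2/2}.
\]
For $x\ge1$ we have
\[
\frac{|\Gamma(x+\iota y)|}{\Gamma(x)}=\prod_{j\ge0}\Big(1+\frac{y^2}{(x+j)^2}\Big)^{-1/2}\le e^{-\min\{y^2/x,\,|y|\}/C}.
\]
So when $t_r>t_{r-1}$, and for any fixed $L$, the replaced factor is $O(e^{-L|\Im z|})$ on the contours, uniformly for large $A$. The rest of the integrand satisfies \eqref{eq:decay} with all $\Delta m_r$ set to zero, and there $\kappa_r>0$ whenever $t_r=t_{r-1}$. Dominated convergence completes the proof.
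\end{proof}

\end{document}
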